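\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper,text={136mm,208mm},centering,includehead]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Descent concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
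Two concordant links in thickened surfaces are ascent concordant, in the sense of Rushworth, if every concordance between them visits a surface of larger genus than those at its ends. We determine when this happens. Any two concordant links are joined by a concordance in which the genus first falls to the least value in the concordance class and then rises, and the link at the bottom is essentially unique. Consequently ascent occurs only at this least genus, it occurs only if the identification of the boundary surfaces is restricted, and one stabilization always suffices.

Under Rushworth's restriction we find ascent concordant knots in every positive genus. On the other hand, every slice knot is slice in a thickened handlebody, so no knot is ascent concordant to the unknot. The bound on stabilizations is special to annuli: a cobordism made of annuli and \(k\) pairs of pants may need \(k\) of them, however the boundary is identified.
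\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A concordance between links \(L\subset\Sigma\times I\) and \(L'\subset\Sigma'\times I\) in thickened surfaces has two parts: a \(3\)-manifold \(M\) joining \(\Sigma\) to \(\Sigma'\), and a union of annuli \(S\subset M\times I\) joining \(L\) to \(L'\) \cite{Turaev}. This paper determines how complicated \(M\) needs to be.

Rushworth \cite{Ascent} measures \(M\) by the level surfaces of a Morse function. A critical point of index \(2\) is \emph{exceeding} if the level surface just after it has larger genus than both \(\Sigma\) and \(\Sigma'\). The least number of exceeding critical points in a concordance from \(L\) to \(L'\) is written \(\Ex(L,L')\), and the links are \emph{ascent concordant} if it is positive. The main theorem of \cite{Ascent} is that there are infinite families of ascent concordant links. The examples have more than one component and differ by Dehn twists, and most are detected by an augmented Khovanov homology. Rushworth asks whether there are ascent concordant knots, and in particular whether a knot can be ascent concordant to the unknot \cite[Question 1]{Ascent}. He also asks whether \(\Ex\) is unbounded on pairs of nonsplit links \cite[Question 2]{Ascent}. The question about the unknot was raised earlier, for virtual knots, in \cite{Sliceness}.

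We answer these questions by finding a normal form for concordances. Let \(m^*(L)\) be the least genus of a surface whose thickening contains a link concordant to \(L\). This is the \emph{concordance supporting genus} of \cite{Sliceness}.

\begin{maintheorem}\label{thm:A}
If \(L\subset\Sigma\times I\) and \(L'\subset\Sigma'\times I\) are concordant, then they are joined by a concordance \((S,M)\) in which \(M\) is the union of two compression bodies, with positive boundaries \(\Sigma\) and \(\Sigma'\), glued along a common negative boundary of genus \(m^*(L)\). In particular, \(M\) has a Morse function for which the genus of the level surfaces decreases monotonically to \(m^*(L)\) and then increases monotonically.
\end{maintheorem}

This follows from a uniqueness theorem. A link is \emph{reduced} if its ambient surface cannot be simplified by a concordance in a thickened compression body (Definition~\ref{def:reduced}). A concordance is \emph{strict} if \(M=\Sigma\times[0,1]\), with both ends identified with \(\Sigma\) by the identity.

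\begin{maintheorem}\label{thm:B}
Every link is concordant, in a thickened compression body, to a reduced link. Two reduced links \(L\subset\Sigma\times I\) and \(L'\subset\Sigma'\times I\) are concordant if and only if \(\varphi(L)\) is strictly concordant to \(L'\) for some orientation-preserving diffeomorphism \(\varphi\colon\Sigma\to\Sigma'\).
\end{maintheorem}

Theorem~\ref{thm:B} is the analogue for concordance of Kuperberg's theorem that a virtual link has a unique irreducible representative \cite{Kuperberg}. Its case of knots in \(S^2\times I\) is the theorem of Boden and Nagel that virtually concordant classical knots are classically concordant \cite{BodenNagel}. To our knowledge that was the only case known.

To relate these results to ascent, a matter of convention must be made explicit. The mapping cylinder of a diffeomorphism \(\varphi\) gives a concordance from \(L\) to \(\varphi(L)\), and it has a Morse function with no critical points. Rushworth considers links up to isotopy and does not accept this concordance: in \cite[Section 4.2.1]{Ascent} a Dehn twist has to be realised by stabilizing and then destabilizing. Thus he admits only some of the concordances of constant genus, which he calls \emph{pseudostrict}. We call a convention of this kind \emph{rigid}, and we call the convention that admits everything \emph{free}; see Definition~\ref{def:convention}. The free convention is the natural one for virtual links. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:D} do not depend on the convention.

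\begin{maintheorem}\label{thm:C}
Let \(L\subset\Sigma\times I\) and \(L'\subset\Sigma'\times I\) be concordant. In any convention the following hold.
\begin{enumerate}[(i)]
\item The links \(L\) and \(L'\) are ascent concordant if and only if \(g(\Sigma)=g(\Sigma')=m^*(L)\) and there is no admissible pseudostrict concordance between them.
\item \(\Ex(L,L')\le 1\).
\end{enumerate}
In a rigid convention, for all \(g\ge1\) and \(n\ge1\), there is an infinite family of pairwise ascent concordant nonsplit \(n\)-component links in the thickened connected surface of genus \(g\). In the free convention no two links are ascent concordant.
\end{maintheorem}

In Rushworth's setting, then, his existence theorem extends to every positive genus and every number of components, and his sufficient condition for ascent \cite[Theorem 4.6]{Ascent} is replaced by a necessary and sufficient one. Taking \(n=1\) answers his first question affirmatively, while (ii) answers the second negatively. We also show that every slice knot bounds a disc in a thickened handlebody. Hence no knot is ascent concordant to the unknot, and there are no ascent slice virtual knots (Corollary~\ref{cor:slice}).

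The last sentence of Theorem~\ref{thm:C} shows that ascent concordance is due entirely to the identification of the boundary. It is natural to ask whether a simple surface \(S\) can force ascent with no such restriction. It can, as soon as one annulus is replaced by a pair of pants. A \emph{branched concordance} from \(L\) to \(L'\) is a cobordism in which each component of \(S\) is planar, with exactly one boundary circle in \(L\) and at least one in \(L'\). If the links have equally many components, this is just a concordance.

\begin{maintheorem}\label{thm:D}
For every \(k\ge1\) there are nonsplit links \(L\) and \(L'\) in the thickened connected surface of genus \(k\), with \(2k\) and \(3k\) components, such that the least number of exceeding critical points in a branched concordance from \(L\) to \(L'\) is exactly \(k\), in every convention. The minimum is realised by a union of \(k\) annuli and \(k\) pairs of pants.
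\end{maintheorem}

Our starting point is the idea, due in this setting to Boden and Nagel, of lifting a concordance to a covering space. They lift a slice disc to the universal cover of \(M\), which they embed in a ball. We use the cover corresponding to one boundary component of \(M\). The part of this cover that supports the lifted annuli can be re-embedded in a compact core, and the core is a compression body. The re-embedding combines McCullough's relative core theorem \cite{McCullough} with a classical compression argument, of the kind used by Fox \cite{Fox} and by Brin and Thickstun \cite{BrinThickstun}. We then compare the covers obtained from the two ends. No link homology is needed.

We leave the following questions open.

\begin{question}
In a rigid convention, does every concordance class with \(m^*>0\) contain an ascent concordant pair?
\end{question}

\begin{question}
The level surfaces in our examples for Theorem~\ref{thm:D} have genus at most \(k+1\). Can a branched concordance be forced to exceed the genus of its ends by an arbitrarily large amount?
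\end{question}

Section~\ref{sec:cobordism} contains definitions and elementary lemmas. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:reduced}, and Theorems~\ref{thm:C} and~\ref{thm:D} in Section~\ref{sec:ascent}. All manifolds are smooth. Unless stated otherwise they are oriented, and diffeomorphisms and codimension \(0\) embeddings preserve orientation.

\section{Cobordism of links in thickened surfaces}\label{sec:cobordism}

We fix terminology, make the conventions precise, and introduce reduced links.

\subsection{Links and cobordisms}

Let \(\Sigma\) be a closed surface, possibly disconnected. We write \(|\Sigma|\) for its number of components and \(g(\Sigma)\) for the sum of their genera. For each \(g\) we fix a connected surface \(\Sigma_g\) of genus \(g\). A \emph{link} is a nonempty closed oriented \(1\)-manifold \(L\) in the interior of \(\Sigma\times I\), up to isotopy. It lies \emph{over} \(U\subset\Sigma\) if it is contained in \(U\times I\). It is \emph{nonsplit} if all of its diagrams on \(\Sigma\) are connected. For a diffeomorphism \(\varphi\) of surfaces, \(\varphi(L)\) means \((\varphi\times\id)(L)\).

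\begin{definition}[Cobordism]
A \emph{cobordism} from \(L\subset\Sigma\times I\) to \(L'\subset\Sigma'\times I\) is a pair \((S,M)\), where \(M\) is a compact \(3\)-manifold with an identification \(\partial M=\Sigma\sqcup-\Sigma'\), and \(S\subset M\times I\) is a compact properly embedded surface with \(\partial S=L\sqcup-L'\). It is a \emph{concordance} if each component of \(S\) is an annulus running from \(L\) to \(L'\). It is \emph{strict} if \(\Sigma'=\Sigma\), \(M=\Sigma\times[0,1]\), and both identifications are the identity.
\end{definition}

For disjoint knots \(J,K\subset\Sigma\times I\), let \(\lk(J,K)\) be the signed number of crossings at which \(J\) passes over \(K\). We recall why this is a concordance invariant of \(J\cup K\). Push the annulus containing \(K\) vertically up to \(M\times\{1\}\). In general position the trace of this homotopy meets the annulus containing \(J\) in an oriented \(1\)-manifold, whose boundary consists of the crossings counted at the two ends.

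We use the standard fact that, over a field, the kernel of \(H_1(\partial M)\to H_1(M)\) is a Lagrangian subspace for the intersection form. Dually, the image of \(H^1(M)\to H^1(\partial M)\) has half the dimension of \(H^1(\partial M)\).

\begin{lemma}\label{lem:homology}
Let \(\partial M=\Sigma\sqcup-\Sigma'\) with \(g(\Sigma)=g(\Sigma')\). Suppose that there is a linear map \(\Lambda\colon H_1(\Sigma;\Q)\to H_1(\Sigma';\Q)\) such that \(x\) and \(\Lambda x\) are homologous in \(M\) for all \(x\). Then
\begin{enumerate}[(i)]
\item \(\Lambda\) preserves intersection numbers;
\item \(H_1(\Sigma;\Q)\to H_1(M;\Q)\) is injective;
\item every closed surface \(F\subset M\) homologous to \(\Sigma\) has \(g(F)\ge g(\Sigma)\).
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of \(H_1(\partial M;\Q)\to H_1(M;\Q)\) contains all pairs \((x,-\Lambda x)\), and so consists of them by a dimension count. It is isotropic, which gives (i). Therefore \(\Lambda\) is injective, which gives (ii). Dually, \(H^1(M;\Q)\to H^1(\Sigma;\Q)\) is onto, so the form \((u,v)\mapsto\langle u\smile v,[\Sigma]\rangle\) on \(H^1(M;\Q)\) has rank \(2g(\Sigma)\). As \([F]=[\Sigma]\), this form is pulled back from \(H^1(F;\Q)\), and its rank is at most \(2g(F)\).
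\end{proof}

\subsection{Ascent and descent}

A \emph{Morse cobordism} is a cobordism together with a Morse function \(f\colon M\to[0,1]\) that has distinct interior critical values and satisfies \(f^{-1}(1)=\Sigma\) and \(f^{-1}(0)=\Sigma'\). As in \cite{Ascent} we read it from \(\Sigma\) to \(\Sigma'\), so that a critical point of index \(i\) attaches a \((3-i)\)-handle. A critical point is \emph{stabilizing} if it raises the genus of the level surface, and \emph{destabilizing} if it lowers it. These are, respectively, the \(1\)-handles with both feet on one component and the \(2\)-handles attached along nonseparating curves. A Morse cobordism with neither is \emph{pseudostrict}.

A critical point of index \(2\) is \emph{exceeding} if the next level surface has genus greater than \(\max\{g(\Sigma),g(\Sigma')\}\). A Morse cobordism is \emph{descent} if it has no exceeding critical point. Equivalently, no level surface has genus greater than this maximum.

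\begin{definition}[Convention]\label{def:convention}
A \emph{convention} is a class of Morse cobordisms, called \emph{admissible}, that contains every Morse cobordism that is not pseudostrict, and every strict cobordism with \(f\) the projection to \([0,1]\).

In the \emph{free} convention everything is admissible. A convention is \emph{rigid} if, for every admissible pseudostrict cobordism with the same surface \(\Sigma\) at both ends, the two inclusions \(\Sigma\to M\) induce the same map on \(H_1(\Sigma;\Q)\).
\end{definition}

We read \cite[Section 4.2.1]{Ascent} as imposing a rigid convention. Only pseudostrict concordances are restricted there, and those between links in the thickened torus are taken to preserve the homotopy class of the link. Definition~\ref{def:convention} is broad enough that we need not choose between the possible formalisations of this restriction.

Given a convention and concordant links \(L,L'\), let \(\Ex(L,L')\) be the least number of exceeding critical points in an admissible Morse concordance from \(L\) to \(L'\). The links are \emph{ascent concordant} if \(\Ex(L,L')>0\).

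\subsection{Compression}

A \emph{compression body} is a \(3\)-manifold \(C\) built from a collar of a closed surface \(\partial_+C\) by attaching \(2\)-handles and \(3\)-handles on one side. The rest of its boundary, \(\partial_-C\), may be empty and may contain spheres. The corresponding Morse function has no stabilizing critical points, so \(g(\partial_-C)\le g(\partial_+C)\).

We say that \(L\subset\Sigma\times I\) \emph{compresses} to \(L'\subset\Sigma'\times I\) if there is a concordance \((S,C)\) from \(L\) to \(L'\), where \(C\) is a compression body with \(\partial_+C=\Sigma\). This relation is transitive. There are two evident examples in which \(S\) is a product. One can attach a \(2\)-handle along a curve that misses a diagram of \(L\), and one can fill with a handlebody any component of \(\Sigma\) over which no part of \(L\) lies.

\begin{definition}[Reduced link]\label{def:reduced}
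A link \(L\subset\Sigma\times I\) \emph{occupies} \(\Sigma\) if some part of it lies over each component of \(\Sigma\). Put \(c(\Sigma)=2g(\Sigma)-|\Sigma|\). The link \(L\) is \emph{reduced} if it occupies \(\Sigma\), and \(c(\Sigma')\ge c(\Sigma)\) whenever \(L\) compresses to a link that occupies \(\Sigma'\).
\end{definition}

\begin{lemma}\label{lem:reduced}
\begin{enumerate}[(i)]
\item Every link compresses to a reduced link.
\item Let \(L\subset\Sigma\times I\) be reduced, let \(P\) be a component of \(\Sigma\), and let \(L_P\) be the part of \(L\) over \(P\). If \(L_P\subset P\times I\) compresses to \(J\subset\Sigma'\times I\), then \(J\) lies over a single component of \(\Sigma'\), and this component has genus \(g(P)\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By filling with handlebodies, a link compresses to one that occupies its surface. An \(n\)-component link can only occupy surfaces with \(c\ge-n\). So we may choose such a compression with \(c\) least, and the result is reduced by transitivity.

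(ii) Let \(\Sigma''\) be the union of the components of \(\Sigma'\) that carry part of \(J\). Fill the other components, and take the product concordance over \(\Sigma\smallsetminus P\). Since \(L\) is reduced, \(2g(\Sigma'')-|\Sigma''|\ge2g(P)-1\). But \(g(\Sigma'')\le g(P)\) and \(|\Sigma''|\ge1\), so both of these are equalities.
\end{proof}

\section{Uniqueness of reduced links}\label{sec:reduced}

Section~\ref{sec:cores} contains the \(3\)-manifold topology that we need. We apply it to a cover of \(M\) in Section~\ref{sec:lifting}, and draw consequences in Section~\ref{sec:consequences}.

\subsection{Cores}\label{sec:cores}

A \emph{core} of a connected \(3\)-manifold \(N\) is a compact connected codimension \(0\) submanifold \(W\) such that \(\pi_1(W)\to\pi_1(N)\) is an isomorphism. Besides the loop theorem we use two results. The first is the relative form of Scott's core theorem \cite{Scott}.

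\begin{theorem}[McCullough \cite{McCullough}]\label{thm:core}
Let \(N\) be a connected \(3\)-manifold with finitely generated fundamental group, and let \(F\subset\partial N\) be a compact subsurface. Then \(N\) has a core \(W\) with \(W\cap\partial N=F\).
\end{theorem}

The second is \cite[Theorem 10.2]{Hempel} combined with the Poincar\'e conjecture, proved by Perelman (see \cite{MorganTian}). When \(F\) is a sphere it is just the Poincar\'e conjecture.

\begin{theorem}\label{thm:product}
Let \(V\) be a compact connected \(3\)-manifold, and let \(F\) be a component of \(\partial V\) such that \(\pi_1(F)\to\pi_1(V)\) is an isomorphism. Then \(V\) is either a ball, or \(F\times[0,1]\) with finitely many open balls removed from its interior.
\end{theorem}

For a compact surface \(Y\), possibly with boundary, put
\[
\kappa(Y)=\sum_{Y_0}\bigl(2-\chi(Y_0)\bigr)^2,
\]
where \(Y_0\) runs over the components of \(Y\). Surgery along an essential simple closed curve lowers \(\kappa\). Indeed, it either lowers one of the numbers \(2-\chi(Y_0)\ge2\) by \(2\), or splits it as a sum of two positive integers. The next lemma is well known.

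\begin{lemma}\label{lem:body}
Let \(W\) be a compact connected \(3\)-manifold, and let \(P\) be a component of \(\partial W\) such that \(\pi_1(P)\to\pi_1(W)\) is onto. Then \(W\) is a compression body with \(\partial_+W=P\). If a component \(T\) of \(\partial_-W\) has genus \(g(P)\), then \(W\) is a product cobordism from \(P\) to \(T\) with finitely many open balls removed.
\end{lemma}

\begin{proof}
Use the loop theorem to attach \(2\)-handles in \(W\) to a collar of \(P\), along essential curves, until we have a compression body \(C\) such that each component of \(\partial_-C\) is \(\pi_1\)-injective in \(V=\overline{W\smallsetminus C}\). The process stops because \(\kappa\) decreases. These components are also \(\pi_1\)-injective in \(C\), which is a collar of \(\partial_-C\) with \(1\)-handles attached.

So \(\pi_1(W)\) splits as a graph of groups in which the vertex group \(\pi_1(C)\) is the whole group. By the normal form theorem, each component \(V_0\) of \(V\) meets \(C\) in a single component \(F\) of \(\partial_-C\), and \(\pi_1(F)\to\pi_1(V_0)\) is an isomorphism. By Theorem~\ref{thm:product}, \(V_0\) is a compression body with positive boundary \(F\). This proves the first claim.

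If any \(2\)-handle was used to build \(C\), then every component of \(\partial_-C\), and so of \(\partial_-W\), has genus less than \(g(P)\). If none was used, then \(W\cong V\), and the second claim follows from Theorem~\ref{thm:product}.
\end{proof}

Call a compact codimension \(0\) submanifold \(X\subset N\) \emph{regular} if its frontier is a properly embedded surface in \(N\). We allow \(X\) to be disconnected. Every compact subset of \(N\) has a regular compact neighbourhood in this sense, namely a generic sublevel set of a proper function. Such an \(X\) need not lie in a core, but it can be re-embedded in one.

\begin{proposition}\label{prop:reembed}
Let \(N\) be a connected \(3\)-manifold with finitely generated fundamental group, and let \(X\subset N\) be nonempty and regular. Then there are a core \(W\subset N\) and an embedding \(e\colon X\to W\) that agrees with the inclusion near \(X\cap\partial N\) and takes the rest of \(X\) into \(N\smallsetminus\partial N\).
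\end{proposition}

\begin{proof}
Let \(Y\) be the frontier of \(X\), and let \(R=\overline{N\smallsetminus X}\). We prove the statement by induction on \(\kappa(Y)\), with two additions. We require \(W\) to be a neighbourhood of \(e(X)\) in \(N\), and, writing \(Z=\overline{W\smallsetminus e(X)}\), we require that
\begin{equation}\tag{\(*\)}
\parbox{0.8\textwidth}{if two points of \(Y\) lie in the same component of \(R\), then their images under \(e\) lie in the same component of \(Z\).}
\end{equation}

Suppose first that every component of \(Y\) is \(\pi_1\)-injective in both \(X\) and \(R\). Then \(\pi_1(N)\) is the fundamental group of a finite graph of groups, with finitely generated edge groups, whose vertices are the components of \(X\) and \(R\). Its vertex groups \(G_v\) are finitely generated. To see this, write a finite generating set of \(\pi_1(N)\) in terms of stable letters and elements of vertex groups. Let \(G_v'\le G_v\) be generated by the elements of \(G_v\) that occur and by the incident edge groups. The \(G_v'\) and the stable letters generate \(\pi_1(N)\), so \(G_v'=G_v\) by the normal form theorem.

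By Theorem~\ref{thm:core}, each component \(R_j\) of \(R\) has a core \(W_j\) that meets \(\partial R_j\) in a small neighbourhood of \(Y\cap R_j\). Put \(W=X\cup\bigcup_jW_j\). Then \(W\) and \(N\) decompose as graphs of spaces with the same graph and the same edge spaces, and the inclusion induces isomorphisms of vertex groups. So \(W\) is a core. Take \(e\) to be the inclusion. Condition \((*)\) holds because each \(W_j\) is connected.

Otherwise the loop theorem gives a disc \(D\) in the interior of \(N\), properly embedded in \(R\) or in \(X\), whose boundary is an essential curve in \(Y\). Let \(h=D\times[-1,1]\) be a thickening of \(D\). Put \(X'=X\cup h\) if \(D\subset R\), and \(X'=\overline{X\smallsetminus h}\) if \(D\subset X\). The frontier \(Y'\) of \(X'\) is obtained from \(Y\) by surgery along \(\partial D\). By induction there are \(W\) and \(e'\colon X'\to W\) as required. Define \(R'\) and \(Z'\) accordingly.

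If \(D\subset R\), let \(e\) be the restriction of \(e'\) to \(X\). Then \(R=R'\cup h\) and \(Z=Z'\cup e'(h)\). Two points of \(Y\) in the same component of \(R\) are joined by a concatenation of paths in \(h\) and paths in \(R'\) with endpoints on \(Y'\). Map the former by \(e'\), and use \((*)\) for \(e'\) to replace the latter by paths in \(Z'\). This proves \((*)\) for \(e\).

If \(D\subset X\), then \(X\) is obtained from \(X'\) by attaching \(h\) as a \(1\)-handle, and \(h\subset R'\). By \((*)\) for \(e'\), the images of the two feet of \(h\) are joined by a properly embedded arc in \(Z'\). Since \(e'\) preserves orientation, it extends to an embedding \(e\) of \(X\) that takes \(h\) to a thin neighbourhood of this arc. It remains to check \((*)\). After moving them within \(Y\), we may assume that the two given points lie in \(Y\cap Y'\). They lie in the same component of \(R'\supset R\), so their images lie in the same component of \(Z'\). Removing a neighbourhood of an arc does not disconnect a \(3\)-manifold, so the images lie in the same component of \(Z\).
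\end{proof}

\subsection{Lifting a concordance}\label{sec:lifting}

\begin{theorem}\label{thm:unique}
Let \((S,M)\) be a concordance between reduced links \(L\subset\Sigma\times I\) and \(L'\subset\Sigma'\times I\). Then there is a diffeomorphism \(\varphi\colon\Sigma\to\Sigma'\) such that \(\varphi(L)\) is strictly concordant to \(L'\), and such that \(x\) and \(\varphi_*x\) are homologous in \(M\) for every \(x\in H_1(\Sigma)\).
\end{theorem}

\begin{proof}
The hypotheses are symmetric in the two links, so whatever we prove about components of \(\Sigma\) also holds for components of \(\Sigma'\).

\smallskip\noindent\emph{Step 1: passing to a core.}
Let \(P\) be a component of \(\Sigma\), let \(L_P\) be the part of \(L\) over \(P\), and let \(S_P\) be the union of the annuli that start on \(L_P\). Let \(p\colon N\to M\) be the connected cover, of the component of \(M\) containing \(P\), that corresponds to the image of \(\pi_1(P)\). Then \(P\) lifts to a component of \(\partial N\), again called \(P\), and \(\pi_1(P)\to\pi_1(N)\) is onto.

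The space \((P\times I)\cup S_P\) deformation retracts to \(P\times I\). Hence \(S_P\) lifts to a union of disjoint embedded annuli \(\widetilde S\subset N\times I\), running from \(L_P\) to a link \(\widetilde L\) over \(p^{-1}(\Sigma')\).

In each component of \(p^{-1}(\Sigma')\) that meets the projection of \(\widetilde L\), choose a compact connected \(\pi_1\)-injective subsurface whose interior contains that part of the projection. If the component is compact, take all of it. Let \(F\) be the union of these subsurfaces. Choose a regular \(X\subset N\) that is a neighbourhood of \(P\), of \(F\) and of the projection of \(\widetilde S\). Let \(W\) and \(e\) be given by Proposition~\ref{prop:reembed}.

Since \(e\) fixes \(P\) and \(F\), both lie in \(\partial W\). By Lemma~\ref{lem:body}, \(W\) is a compression body with \(\partial_+W=P\). Moreover \((e\times\id)(\widetilde S)\subset W\times I\) is a concordance from \(L_P\) to \(\widetilde L\), now regarded as a link over \(\partial_-W\). By Lemma~\ref{lem:reduced}(ii), \(\widetilde L\) lies over one component \(T\) of \(\partial_-W\), and \(g(T)=g(P)\). In particular \(F\subset T\). By Lemma~\ref{lem:body} again,
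\begin{equation}\label{eq:product}
W\text{ is a product from }P\text{ to }T\text{ with some open balls removed.}
\end{equation}
As \(W\) is a core, both \(\pi_1(P)\to\pi_1(N)\) and \(\pi_1(T)\to\pi_1(N)\) are isomorphisms. Thus \(P\) is \(\pi_1\)-injective in \(M\). The same holds for every component of \(\partial M\), and therefore every component of \(\partial N\) is \(\pi_1\)-injective in \(N\).

\smallskip\noindent\emph{Step 2: if \(g(P)>0\), then \(T\) is a component of \(p^{-1}(\Sigma')\).}
Suppose that a component \(F_0\) of \(F\) has a boundary curve \(\sigma\). This curve lies in \(T\) and misses the projection of \(\widetilde L\). So we may compress \(L_P\) further, by attaching a \(2\)-handle along \(\sigma\).

If \(F_0\) is a disc, part of the resulting link lies over a sphere. If \(F_0\) is not a disc, then \(\sigma\) is essential in \(F_0\), hence in \(N\) by Step 1, and hence in \(T\). In that case surgery on \(\sigma\) turns \(T\) into components of genus less than \(g(P)\). Both alternatives contradict Lemma~\ref{lem:reduced}(ii). So \(F\) is closed, and \(F=T\) is a compact component of \(p^{-1}(\Sigma')\).

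It follows that \(T\) is a finite cover of a component \(Q\) of \(\Sigma'\), that \(g(Q)>0\), and that every annulus starting on \(P\) ends on \(Q\). By symmetry, the annuli ending on \(Q\) all start on one component of \(\Sigma\), which must be \(P\).

\smallskip\noindent\emph{Step 3: if \(g(P)>0\), then \(p\colon T\to Q\) is a diffeomorphism.}
Let \(\delta\) be the projection to \(M\) of a spanning arc of one annulus of \(S_P\). It runs from a point \(x_0\in P\) to a point of \(Q\). Let \(H_P,H_Q\le\pi_1(M,x_0)\) be the images of \(\pi_1(P)\) and \(\pi_1(Q)\), the latter transported along \(\delta\).

The lift of \(\delta\) to \(N\) that starts at \(x_0\) ends on \(T\), and \(\pi_1(T)\to\pi_1(N)\) is onto. So the image of \(\pi_1(T)\) in \(\pi_1(M,x_0)\) is \(H_P\), and \(H_P\le H_Q\). The same argument, applied to \(Q\) and the reverse of \(\delta\), gives \(H_Q\le H_P\). Thus \(\pi_1(T)\) and \(\pi_1(Q)\) have the same image in \(\pi_1(M,x_0)\). Since \(Q\) is \(\pi_1\)-injective, the cover \(T\to Q\) has degree \(1\).

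\smallskip\noindent\emph{Step 4: spheres.}
Suppose that \(g(P)=0\). By Step 2, applied to \(\Sigma'\), no annulus of \(S_P\) ends on a component of positive genus. So the components of \(p^{-1}(\Sigma')\) that carry \(\widetilde L\) are spheres, and \(F\) is closed. Hence \(F=T\), and \(p\) maps \(T\) diffeomorphically to a sphere \(Q\subset\Sigma'\). By symmetry, again, the annuli starting on \(P\) are exactly those ending on \(Q\).

\smallskip\noindent\emph{Step 5: conclusion.}
Both links occupy their surfaces, so \(P\mapsto Q\) is a bijection from the components of \(\Sigma\) to those of \(\Sigma'\). Also \(p\times\id\) takes \(\widetilde L\) to the part \(L'_Q\) of \(L'\) over \(Q\). Fill in the balls in \eqref{eq:product}, and identify the result with \(T\times[0,1]\cong Q\times[0,1]\). This identification restricts to a diffeomorphism \(\varphi_P\colon P\to Q\), and it turns \((e\times\id)(\widetilde S)\) into a strict concordance from \(\varphi_P(L_P)\) to \(L'_Q\).

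Filling in balls does not change \(H_1\). So each class in \(H_1(P)\) is homologous in \(W\) to the corresponding class in \(H_1(T)\), and we may project this relation to \(M\) by \(p\). The union of the maps \(\varphi_P\) is the required diffeomorphism.
\end{proof}

\subsection{Consequences}\label{sec:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first statement is Lemma~\ref{lem:reduced}(i). One direction of the second is Theorem~\ref{thm:unique}. For the other, \(L\) is concordant to \(\varphi(L)\) in the thickened mapping cylinder of \(\varphi\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Compress \(L\) and \(L'\), in compression bodies \(C\) and \(C'\), to reduced links \(\bar L\subset\bar\Sigma\times I\) and \(\bar L'\subset\bar\Sigma'\times I\). These are concordant, so Theorem~\ref{thm:unique} gives a diffeomorphism \(\varphi\colon\bar\Sigma\to\bar\Sigma'\) and a strict concordance from \(\varphi(\bar L)\) to \(\bar L'\). Absorb the strict concordance into a collar of \(\partial_-C'\), and glue \(C\) to \(-C'\) by \(\varphi\). This gives a concordance from \(L\) to \(L'\) of the required form.

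Any link concordant to \(L\) compresses to a reduced link, whose surface is diffeomorphic to \(\bar\Sigma\). Compression does not raise the genus, so \(g(\bar\Sigma)=m^*(L)\).
\end{proof}

The link seen at an intermediate level of a concordance may have more components than \(L\), and so need not be concordant to it. Nevertheless, its surface obeys the same lower bound.

\begin{corollary}\label{cor:floor}
Every level surface of a Morse concordance starting at \(L\) has genus at least \(m^*(L)\).
\end{corollary}

\begin{proof}
Attach compression bodies at both ends to obtain a concordance between reduced links. The new ends have genus \(m^*(L)\), and the level surface is homologous to either of them. By Theorem~\ref{thm:unique}, Lemma~\ref{lem:homology}(iii) applies with \(\Lambda=\varphi_*\).
\end{proof}

\begin{corollary}\label{cor:slice}
If a knot \(K\subset\Sigma_g\times I\) is concordant to the unknot in \(\Sigma_0\times I\), then it bounds a disc in \(H\times I\), for some handlebody \(H\) with \(\partial H=\Sigma_g\). In no convention is \(K\) ascent concordant to the unknot, and there are no ascent slice virtual knots in the sense of \cite{Sliceness}.
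\end{corollary}

\begin{proof}
The unknot is reduced, so by Theorem~\ref{thm:B} the knot \(K\) compresses to it, in a compression body \(C\) with \(\partial_-C\) a sphere. Capping \(C\) with a ball gives \(H\), and capping the annulus gives the disc.

The concordance in \(C\times I\) is descent. If \(g>0\), it is not pseudostrict, and so is admissible. If \(g=0\), then \(K\) is itself reduced. Since every orientation-preserving diffeomorphism of \(S^2\) is isotopic to the identity, Theorem~\ref{thm:B} shows that \(K\) is strictly concordant to the unknot. For the last assertion, apply the first to a representative of minimal genus.
\end{proof}

\begin{remark}
In the proofs of Theorems~\ref{thm:A} and~\ref{thm:B} the annuli are only lifted, glued, and moved by embeddings of \(3\)-manifolds. Both theorems therefore also hold for topologically locally flat concordance.
\end{remark}

\section{Detecting ascent concordance}\label{sec:ascent}

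We first characterise ascent concordant pairs, and then give the examples that complete the proofs of Theorems~\ref{thm:C} and~\ref{thm:D}.

\subsection{A necessary and sufficient condition}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i) and (ii)]
Let \((S,M,f)\) be the Morse concordance of Theorem~\ref{thm:A}. It is descent. If \(g(\Sigma)>m^*(L)\) or \(g(\Sigma')>m^*(L)\), then it is not pseudostrict, so it is admissible and \(\Ex(L,L')=0\).

Now suppose that \(g(\Sigma)=g(\Sigma')=m^*(L)\). By Corollary~\ref{cor:floor}, a Morse concordance from \(L\) to \(L'\) is descent if and only if all of its level surfaces have genus \(m^*(L)\), that is, if and only if it is pseudostrict. This proves (i).

In this case \((S,M,f)\) is pseudostrict. Modify \(f\) near a regular level by inserting a stabilizing \(1\)-handle, followed at once by a cancelling \(2\)-handle. The result is not pseudostrict, so it is admissible, and it has exactly one exceeding critical point. This proves (ii).
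\end{proof}

In the free convention the pseudostrict concordance \((S,M,f)\) above is already admissible. So no two links are ascent concordant in that convention.

A knot in \(\Sigma_g\times I\) with \(m^*=g\) is reduced. Theorems~\ref{thm:B} and~\ref{thm:C}(i) therefore show that any two ascent concordant knots in \(\Sigma_g\times I\) differ by a diffeomorphism of \(\Sigma_g\) followed by a strict concordance.

\subsection{Examples}

\subsubsection{Knots and links in every genus}

To apply Theorem~\ref{thm:C}(i) we need knots whose genus cannot be lowered by a concordance. We detect them by a linking number in a double cover. This is a signed count of the crossings that are odd for a homological parity of the kind introduced by Manturov \cite{Manturov}; see also \cite{BodenRushworth}.

\begin{proposition}\label{prop:positive}
Suppose that a knot \(K\subset\Sigma_g\times I\) has a diagram \(D\) in which every crossing is positive and every complementary region is a disc. Then \(m^*(K)=g\).
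\end{proposition}

\begin{proof}
Suppose not. By Theorem~\ref{thm:A} there is a concordance \((A,C)\) from \(K\) to a knot \(K'\subset\Sigma'\times I\) with \(g'=g(\Sigma')<g\). The image of \(H^1(C;\Z_2)\) in \(H^1(\partial C;\Z_2)\) has dimension \(g+g'>2g'\). So there is a class \(\alpha\in H^1(C;\Z_2)\) that vanishes on \(\Sigma'\) but not on \(\Sigma_g\).

Pass to the double cover of \(C\) determined by \(\alpha\). The preimage of \(\Sigma_g\) is connected, and that of \(\Sigma'\) consists of two copies of \(\Sigma'\). Since \(\alpha\) vanishes on \(K'\), the annulus \(A\) lifts to two disjoint annuli. They form a concordance from the two lifts \(K_0,K_1\) of \(K\) to two knots lying over different copies of \(\Sigma'\). Hence \(\lk(K_0,K_1)=\lk(K_1,K_0)=0\).

On the other hand, the graph underlying \(D\) carries \(\pi_1(\Sigma_g)\), so its preimage is connected. The diagrams of \(K_0\) and \(K_1\) therefore cross. All crossings are positive, so one of the two linking numbers is positive, a contradiction.
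\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:C}]
Fix a rigid convention and \(g,n\ge1\). Start with a nonseparating simple closed curve on \(\Sigma_g\). While some complementary region is not a disc, push a finger of the curve along an essential arc in that region and across the strand at its far end. This creates a bigon and cuts the region along the arc, so eventually every region is a disc. Make each double point a positive crossing. The resulting knot \(K\) has \([K]\ne0\) in \(H_1(\Sigma_g;\Q)\), and \(m^*(K)=g\) by Proposition~\ref{prop:positive}.

Let \(L\) be the union of \(K\) and \(n-1\) small meridians. Linking numbers show that \(L\) is nonsplit. A concordance of \(L\) restricts to one of \(K\), so \(m^*(L)=g\).

Let \(\tau\) be the Dehn twist along a simple closed curve that has nonzero algebraic intersection with \([K]\). The links \(\tau^j(L)\), for \(j\in\Z\), are concordant by way of mapping cylinders, and their total homology classes \(\tau_*^j[K]\) are distinct. Suppose that \((S,M,f)\) is an admissible pseudostrict concordance from \(\tau^i(L)\) to \(\tau^j(L)\). By rigidity, Lemma~\ref{lem:homology} applies with \(\Lambda=\id\), so the two inclusions induce the same injection \(H_1(\Sigma_g;\Q)\to H_1(M;\Q)\). The two links are homologous in \(M\), and so \(i=j\). By Theorem~\ref{thm:C}(i) the links \(\tau^j(L)\) are pairwise ascent concordant.
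\end{proof}

\subsubsection{Branched concordances}

The examples for Theorem~\ref{thm:D} are built from the \((2,1)\)-cable space. Let
\[
\Pi=\{z\in\mathbb{C}:|z|\le3,\ |z-1|\ge\tfrac12,\ |z+1|\ge\tfrac12\},
\]
and let \(E\) be the mapping torus of \(z\mapsto-z\) on this pair of pants. It is a cobordism from the torus \(T\) swept out by the outer circle to the torus \(T'\) swept out by the two inner circles.

The segment \([-\frac12,\frac12]\) sweeps out a M\"obius band with boundary on \(T'\). A regular neighbourhood of the union of \(T'\) and this band is a collar of \(T'\) with one \(1\)-handle and one \(2\)-handle attached, and its complement is a collar of \(T\). So \(E\) has a Morse function whose only critical points are a stabilizing one followed by a destabilizing one.

The segments \(\pm[\frac32,3]\) sweep out an annulus \(A\), running from a curve \(a\subset T\) to a curve \(a'\subset T'\). It misses the M\"obius band, and we may take it to be vertical for the handle decomposition. A fibre \(\Pi\) runs from a curve \(b\subset T\) to two coherently oriented parallel copies of a curve \(b'\subset T'\). For a suitable orientation of \(A\) we have
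\[
a\cdot b=2,\qquad a'\cdot b'=1.
\]
Placing \(A\) and \(\Pi\) at different heights in \(E\times I\) gives a branched concordance from a two-component link to a three-component link.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
\emph{Construction.} Take a spanning arc of \(A\) in a fibre other than \(\Pi\). It has a vertical neighbourhood \(G\times[0,1]\subset E\), with \(G\) a disc, that misses \(\Pi\) and the handles and meets \(A\) in the product of a diameter of \(G\) with \([0,1]\). Let \(G'\subset G\) be a small open disc that misses this diameter.

Take \(k\) copies of \(E\), remove \(G'\times[0,1]\) from each, and glue them to the product of a \(k\)-holed sphere with \([0,1]\). We obtain a cobordism from a surface \(\Sigma\) to a surface \(\Sigma'\), each a connected sum of \(k\) tori. Identify both with \(\Sigma_k\) in any way. Attach the handles one copy of \(E\) at a time. The genera of the level surfaces are then \(k,k+1,k,\dots,k+1,k\). This Morse function is not pseudostrict, and it has exactly \(k\) exceeding critical points.

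The copies of \(A\) and \(\Pi\) form a branched concordance. The \(k\)-holed sphere and the copies of \(G\smallsetminus G'\) make up a connected planar surface \(\Omega\). Over \(\Omega\times[0,1]\), the branched concordance is the product of \([0,1]\) with a tangle of \(k\) arcs in \(\Omega\times I\), one from each copy of \(A\). Replace this tangle by a homotopic one in which consecutive arcs are clasped once. Let \(L\) and \(L'\) be the ends of the resulting branched concordance.

The components of \(L\) represent classes \(a_i,b_i\in H_1(\Sigma)\), for \(1\le i\le k\). Those of \(L'\) represent \(a_i',b_i',b_i'\), where the \(a_i',b_i'\) form a symplectic basis of \(H_1(\Sigma')\). In each link, the component coming from the \(i\)-th annulus has a nonzero linking number with those coming from the \(i\)-th pair of pants, and with the one coming from the next annulus. So both links are nonsplit.

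\smallskip\noindent\emph{Lower bound.} Let \((S,M,f)\) be any Morse branched concordance from \(L\) to \(L'\). The classes \(a_i,b_i\) form a basis of \(H_1(\Sigma;\Q)\). Define \(\Lambda\) by sending the class of each component of \(L\) to the sum of the classes of the components of \(L'\) that lie on the same component of \(S\). Then Lemma~\ref{lem:homology} applies. In particular every level surface has genus at least \(k\), and so every stabilizing critical point is exceeding. The two ends have the same genus, so there are as many stabilizing as destabilizing critical points. It suffices to find \(k\) of the latter.

Let \(B\) be the matrix of \(\Lambda\) in the bases \((a_i,b_i)\) and \((a_i',b_i')\). Its entries are nonnegative integers. The row of each \(a_i'\) has sum \(1\), and the row of each \(b_i'\) has sum \(2\). The intersection matrices of the two bases have determinants \(4^k\) and \(1\), and \(\Lambda\) preserves intersection numbers, so \(|\det B|=2^k\).

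By Hadamard's inequality, \(|\det B|\) is at most the product of the Euclidean lengths of the rows. So the row of each \(b_i'\) has length \(2\), which means that it has a single nonzero entry. Now every row of the nonsingular matrix \(B\) has a single nonzero entry, and hence so does every column. Thus \(\Lambda\) sends each \(a_i\) and each \(b_i\) to a class of the form \(a_l'\) or \(2b_l'\).

Since \(\Lambda a_i\cdot\Lambda b_i\ne0\), one of \(a_i,b_i\) is sent to some \(2b_l'\). The corresponding component of \(S\) shows that this class vanishes in \(H_1(M;\Z_2)\). We obtain in this way one primitive class from each of the \(k\) torus summands of \(\Sigma\). They are independent modulo \(2\), so
\begin{equation}\label{eq:kernel}
\dim\ker\bigl(H_1(\Sigma;\Z_2)\to H_1(M;\Z_2)\bigr)\ge k.
\end{equation}

Finally, build \(M\) from a collar of \(\Sigma\) by attaching the handles of \(f\) in order. At each stage the induced map on \(H_1(\,\cdot\,;\Z_2)\) is injective, unless the handle is a \(2\)-handle attached along a homologically nontrivial curve. Such a curve does not separate the level surface, so the handle is destabilizing, and the kernel at that stage has dimension \(1\). By \eqref{eq:kernel} there are at least \(k\) destabilizing critical points.
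\end{proof}

\begin{thebibliography}{99}

\bibitem{BodenNagel}
H.~U. Boden and M.~Nagel, \emph{Concordance group of virtual knots}, Proc. Amer. Math. Soc. \textbf{145} (2017), 5451--5461.

\bibitem{BodenRushworth}
H.~U. Boden and W.~Rushworth, \emph{Minimal crossing number implies minimal supporting genus}, arXiv:2012.09000.

\bibitem{BrinThickstun}
M.~G. Brin and T.~L. Thickstun, \emph{Open, irreducible \(3\)-manifolds which are end \(1\)-movable}, Topology \textbf{26} (1987), 211--233.

\bibitem{Fox}
R.~H. Fox, \emph{On the imbedding of polyhedra in \(3\)-space}, Ann. of Math. (2) \textbf{49} (1948), 462--470.

\bibitem{Hempel}
J.~Hempel, \emph{\(3\)-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{Kuperberg}
G.~Kuperberg, \emph{What is a virtual link?}, Algebr. Geom. Topol. \textbf{3} (2003), 587--591.

\bibitem{Manturov}
V.~O. Manturov, \emph{A functorial map from virtual knots to classical knots and generalisations of parity}, arXiv:1011.4640.

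\bibitem{McCullough}
D.~McCullough, \emph{Compact submanifolds of \(3\)-manifolds with boundary}, Quart. J. Math. Oxford Ser. (2) \textbf{37} (1986), 299--307.

\bibitem{MorganTian}
J.~Morgan and G.~Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Math. Monographs 3, Amer. Math. Soc., 2007.

\bibitem{Sliceness}
W.~Rushworth, \emph{Ascent sliceness}, arXiv:1802.01727.

\bibitem{Ascent}
W.~Rushworth, \emph{Ascent concordance}, Algebr. Geom. Topol. \textbf{21} (2021), 3073--3106. Numbering refers to arXiv:1907.09649.

\bibitem{Scott}
G.~P. Scott, \emph{Compact submanifolds of \(3\)-manifolds}, J. London Math. Soc. (2) \textbf{7} (1973), 246--250.

\bibitem{Turaev}
V.~Turaev, \emph{Cobordism of knots on surfaces}, J. Topol. \textbf{1} (2008), 285--305.

\end{thebibliography}

\end{document}
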